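\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem*{GKproblem}{The Garbuli\'nska--Kubi\'s Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gur}{Gurari\u{\i}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Weakly Compactly Generated Gurari\u{\i} Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

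\begin{abstract}
A \Gur{} space is a Banach space of almost universal disposition for finite-dimensional spaces. In 2011, Garbuli\'nska and Kubi\'s asked whether a nonseparable \Gur{} space can be weakly compactly generated, or at least weakly Lindel\"of determined, and whether one of density $\aleph_1$ can have a monotone transfinite Schauder basis. We answer both questions affirmatively in $\mathsf{ZFC}$: for every infinite cardinal $\kappa$ there is a Hilbert generated \Gur{} space with a monotone basis of length $\kappa$. Moreover, every weakly compactly generated space embeds isometrically into a weakly compactly generated \Gur{} space of the same density. The corresponding embedding statement for weakly Lindel\"of determined spaces is shown to be independent of $\mathsf{ZFC}$. Finally, we construct weakly compact simplices with dense extreme points, of every infinite weight, in Hilbert spaces.
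\end{abstract}

\subjclass[2020]{Primary 46B26, Secondary 46B04, 46B15, 46A55, 03E35}
\keywords{\Gur{} space, weakly compactly generated space, transfinite basis, $L_1$-predual, Corson compact, Poulsen simplex}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Banach space $G$ is a \emph{\Gur{} space} if, whenever $E\subseteq F$ are finite-dimensional spaces and $\varepsilon>0$, every isometric embedding $f\colon E\to G$ has a linear extension $g\colon F\to G$ such that
\[
(1+\varepsilon)^{-1}\|y\|\le\|g(y)\|\le(1+\varepsilon)\|y\|\qquad(y\in F).
\]
A separable example was found by \Gur{} \cite{Gur66}, and Lusky \cite{Lus76} proved that up to isometry there is no other separable one.

Nonseparable \Gur{} spaces have been obtained by iterating pushouts \cite{ACCGM11,GK11} and by forcing \cite{LT11}. It is natural to ask how close to separable such a space can be. The usual scale for measuring this is the chain of implications
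\begin{equation}\label{eq:chain}
\text{Hilbert generated}\Rightarrow\text{WCG}\Rightarrow\text{weakly $\mathcal K$-analytic}\Rightarrow\text{WCD}\Rightarrow\text{WLD},
\end{equation}
where WCG, WCD and WLD abbreviate \emph{weakly compactly generated}, \emph{weakly countably determined} and \emph{weakly Lindel\"of determined}. The following two questions appear in \cite[Section~7]{GK11}, the second one as Question~7.3.

\begin{GKproblem}
Is there a nonseparable \Gur{} space which is WLD, or even WCG? Is there a \Gur{} space of density $\aleph_1$ with a monotone transfinite Schauder basis?
\end{GKproblem}

The closest earlier results that we know of are those of Garbuli\'nska and Kubi\'s themselves \cite{GK11}. They constructed a \Gur{} space of density $\aleph_1$ with a projectional resolution of the identity, a property which every nonseparable WLD space has. They also embedded every Banach space isometrically into a \Gur{} space of the same density. In the opposite direction, they showed that a space satisfying the definition above with $\varepsilon=0$ is never WLD, and they pointed out that none of the generic \Gur{} spaces of Lopez-Abad and Todorcevic \cite{LT11} has a transfinite basis.

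Our first theorem answers both questions with a single space, in every density, and at the strong end of \eqref{eq:chain}.

\begin{maintheorem}\label{thm:A}
For every infinite cardinal $\kappa$, there is a Hilbert generated \Gur{} space of density $\kappa$ with a monotone transfinite Schauder basis of length $\kappa$.
\end{maintheorem}

The construction descends from the representing matrices of Lazar and Lindenstrauss \cite{LL71} and from Poulsen's construction of a simplex with dense extreme points \cite{Pou61}. There one adds a single coordinate at a time, each new coordinate extending a prescribed functional on the old ones. We add $\kappa$ coordinates at a time, none of which refers to another coordinate of the same round. Each round then contributes an isometric copy of $c_0(\kappa)$, and $\omega$ rounds are enough.

The same procedure can be started from any $L_1$-predual. This gives an embedding theorem for the first four classes in \eqref{eq:chain}.

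\begin{maintheorem}\label{thm:B}
Let $X$ be Hilbert generated, WCG, weakly $\mathcal K$-analytic or WCD, and let $\kappa\ge\dens X$ be infinite. Then $X$ embeds isometrically into a \Gur{} space of density $\kappa$ which belongs to the same class.
\end{maintheorem}

For the fifth class there is an obstruction. A compact space has \emph{property} (M) if every Radon probability measure on it has separable support.

\begin{maintheorem}\label{thm:C}
For a WLD space $X$, the following are equivalent:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item the dual ball of $X$, in the weak$^*$ topology, has property {\upshape(M)};
\item $\R\oplus_1X\oplus_1X$ embeds isometrically into a WLD \Gur{} space;
\item $\R\oplus_1X\oplus_1X$ embeds isometrically into an $L_1$-predual whose dual ball is countably tight in the weak$^*$ topology.
\end{enumerate}
\end{maintheorem}

Condition (1) is automatic under $\mathsf{MA}_{\omega_1}$ \cite{AMN88}, whereas Plebanek \cite{Ple02} showed that it can fail under $\mathsf{CH}$. We thus obtain:

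\begin{maincorollary}\label{cor:D}
The statement ``every WLD space embeds isometrically into a WLD \Gur{} space'' follows from $\mathsf{MA}_{\omega_1}$ and is false under $\mathsf{CH}$. Hence it is independent of $\mathsf{ZFC}$.
\end{maincorollary}

Among Choquet simplices, the counterpart of the separable \Gur{} space is the Poulsen simplex, the only nontrivial metrizable simplex with dense extreme points \cite{Pou61,LOS78}. Poulsen built it inside $\ell_2$. Our last result does the same in every weight.

\begin{maintheorem}\label{thm:E}
For every infinite cardinal $\kappa$, the space $\ell_2(\kappa)$ contains a weakly compact simplex which, in the weak topology, has weight $\kappa$ and a dense set of extreme points.
\end{maintheorem}

Section~\ref{sec:prel} fixes the terminology and states the published results that we use. Section~\ref{sec:towers} describes the construction and proves Theorem~\ref{thm:B}. Theorem~\ref{thm:A} is proved in Section~\ref{sec:basis}, Theorem~\ref{thm:C} and Corollary~\ref{cor:D} in Section~\ref{sec:wld}, and Theorem~\ref{thm:E} in Section~\ref{sec:poulsen}. We close with three questions in Section~\ref{sec:questions}.

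\section{Preliminaries}\label{sec:prel}

\subsection{Notation and terminology}
Banach spaces are real, operators are linear and bounded, and compact spaces are Hausdorff. Unexplained notions can be found in \cite{HMVZ08} for nonseparable Banach spaces and in \cite{Alf71} for Choquet theory.

The dual ball $B_{X^*}$ always carries the weak$^*$ topology. Its weight is at most $\dens X+\aleph_0$. For a compact space $K$, we write $P(K)$ for the weak$^*$ compact set of Radon probability measures on $K$. The unit vectors of $c_0(\Gamma)$ are denoted by $e_\gamma$, and their linear span by $c_{00}(\Gamma)$.

A sequence $\langle e_\gamma:\gamma<\kappa\rangle$ in $X$ is a \emph{transfinite Schauder basis} if every $x\in X$ has a unique expansion $x=\sum_{\gamma<\kappa}t_\gamma e_\gamma$, where the partial sum at a limit ordinal is the norm limit of the earlier partial sums. The basis is \emph{monotone} if all partial sum projections are contractions.

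A topological space is \emph{countably tight} if every point in the closure of a set $A$ is in the closure of a countable subset of $A$. For compact spaces, this property passes to closed subsets and to continuous images.

The following observation lets us turn approximate extensions into exact ones.

\begin{lemma}\label{lem:perturb}
Let $Q$ be a projection of a Banach space $F$ onto a subspace $E$, and let $f\colon E\to X$ and $g\colon F\to X$ be operators. Then $f$ has an extension $g'\colon F\to X$ with $\|g'-g\|\le\|Q\|\,\|f-g|_E\|$.
\end{lemma}
\begin{proof}
Take $g'=g+(f-g|_E)Q$.
\end{proof}

\subsection{Preduals of $L_1$ and simplices}
An \emph{$L_1$-predual} is a Banach space whose dual is isometric to some $L_1(m)$. We count $\{0\}$ as one. The spaces $C(K)$ are $L_1$-preduals, and so is the $\ell_\infty$-sum of two $L_1$-preduals.

\begin{theorem}[{Lindenstrauss, \cite[Theorem~6.1]{Lin64}}]\label{thm:lin}
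A Banach space $X$ is an $L_1$-predual if and only if, for all finite-dimensional $E\subseteq F$, every operator $f\colon E\to X$ and every $\lambda>\|f\|$, there is an extension $F\to X$ of $f$ of norm at most $\lambda$.
\end{theorem}

We need two well-known consequences.

\begin{lemma}\label{lem:predual}
A Banach space $X$ is an $L_1$-predual in each of the following cases:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $X$ is the closure of a directed union of subspaces which are $L_1$-preduals;
\item $X$ is a \Gur{} space.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E\subseteq F$ be finite-dimensional and let $f\colon E\to X$ be a contraction.

In case (1), approximate $f$ by an operator with values in one of the given subspaces. Extend this operator by Theorem~\ref{thm:lin}, and correct the result by Lemma~\ref{lem:perturb}. We get extensions of $f$ of norm at most $1+\varepsilon$, for every $\varepsilon>0$.

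In case (2), let $W$ be the quotient of $F\oplus_1f(E)$ by $\{(y,-f(y)):y\in E\}$. Then $W$ contains $f(E)$ isometrically, and the natural contraction $F\to W$ extends $f$. Compose it with an almost isometric embedding of $W$ into $X$ which is the identity on $f(E)$.
\end{proof}

Let $K$ be a compact convex set. For $\mu,\nu\in P(K)$, write $\mu\prec\nu$ if $\int f\,d\mu\le\int f\,d\nu$ for every continuous convex function $f$ on $K$. This is a partial order, and comparable measures have the same barycenter. Every measure lies below a \emph{maximal} one. If $\pi$ is a continuous affine map and $\mu\prec\nu$, then the image measures satisfy $\pi_*\mu\prec\pi_*\nu$.

The set $K$ is a \emph{simplex} if it is the base of a lattice cone. By the Choquet--Meyer theorem, this happens exactly when every point of $K$ is the barycenter of a unique maximal measure. For a Banach space $X$ and a norm-one vector $u\in X$, put
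\[
S(X,u)\coloneqq\{\varphi\in B_{X^*}:\varphi(u)=1\}.
\]
The next lemma is also classical.

\begin{lemma}\label{lem:face}
If $X$ is an $L_1$-predual, then $S(X,u)$ is a simplex.
\end{lemma}
\begin{proof}
Write $X^*=L_1(m)$, with $m$ a direct sum of finite measures. Then $u$ acts on $X^*$ as a function $v\in L_\infty(m)$ of norm one, and the cone generated by $S(X,u)$ is $\{h:hv=|h|\}$. Multiplication by $v$ identifies this cone with the positive cone of $L_1(\{|v|=1\})$, which is a lattice.
\end{proof}

\subsection{Weak compact generation and its relatives}
A Banach space is \emph{WCG} if it has a linearly dense weakly compact subset. It is \emph{Hilbert generated} if some operator from a Hilbert space into it has dense range. It is \emph{weakly $\mathcal K$-analytic}, respectively \emph{WCD}, if it is $\mathcal K$-analytic, respectively countably determined, in its weak topology. Finally, $X$ is \emph{WLD} if there is a linearly dense $D\subseteq X$ such that every $\varphi\in X^*$ vanishes at all but countably many elements of $D$.

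Let $\Sigma(D)$ be the set of countably supported points of $\R^D$. A compact space is \emph{Corson} if it embeds into some $\Sigma(D)$. Corson compacta are countably tight, and the separable ones are metrizable. A space $X$ is WLD if and only if $B_{X^*}$ is Corson \cite{AM93}.

The next theorem collects results of Amir and Lindenstrauss \cite{AL68}, Benyamini and Starbird \cite{BS76} and Talagrand \cite{Tal79}; see also \cite{Fab97}.

\begin{theorem}\label{thm:classes}
Let $\mathcal C$ be one of the five classes in \eqref{eq:chain}, and let $X\in\mathcal C$.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item If some operator $X\oplus c_0(\Gamma)\to Y$ has dense range, then $Y\in\mathcal C$.
\item If $\mathcal C$ is one of the first four classes, then $C(B_{X^*})\in\mathcal C$.
\end{enumerate}
\end{theorem}

For WLD spaces, part (2) is replaced by the following two results.

\begin{theorem}[{Argyros--Mercourakis--Negrepontis, \cite{AMN88}}]\label{thm:amn}
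The space $C(K)$ is WLD if and only if $K$ is a Corson compact with property {\upshape(M)}. Under $\mathsf{MA}_{\omega_1}$, every Corson compact has property {\upshape(M)}.
\end{theorem}

\begin{theorem}[{Plebanek, \cite{Ple02}}]\label{thm:plebanek}
Under $\mathsf{CH}$, there is a compact convex subset of $\Sigma(\omega_1)$ without property {\upshape(M)}.
\end{theorem}

\section{Towers of extensions}\label{sec:towers}

This section contains the basic construction and the proof of Theorem~\ref{thm:B}. We first describe a single round.

\begin{definition}\label{def:step}
Let $X$ be a Banach space and let $\Phi=\langle\varphi_\gamma:\gamma\in\Gamma\rangle$ be a family in $B_{X^*}$, possibly with repetitions. For $x\in X$, $c\in c_0(\Gamma)$ and $\gamma\in\Gamma$, put
\[
\hat\varphi_\gamma(x+c)\coloneqq\varphi_\gamma(x)+c(\gamma).
\]
We denote by $X[\Phi]$ the direct sum $X\oplus c_0(\Gamma)$ with the norm
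\[
\|x+c\|\coloneqq\max\Big\{\|x\|,\ \sup_{\gamma\in\Gamma}|\hat\varphi_\gamma(x+c)|\Big\}.
\]
\end{definition}

This norm is equivalent to $\max\{\|x\|,\|c\|_\infty\}$, so $X[\Phi]$ is complete. It agrees with the original norms on $X$ and on $c_0(\Gamma)$, and the projection $x+c\mapsto x$ is a contraction. If $c$ vanishes outside a set $\Delta\subseteq\Gamma$, then
\begin{equation}\label{eq:norm}
\|x+c\|=\max\Big\{\|x\|,\ \sup_{\gamma\in\Delta}|\varphi_\gamma(x)+c(\gamma)|\Big\},
\end{equation}
because each $\gamma\notin\Delta$ contributes only $|\varphi_\gamma(x)|\le\|x\|$.

\begin{lemma}\label{lem:step}
If $X$ is an $L_1$-predual, then so is $X[\Phi]$.
\end{lemma}
\begin{proof}
Let $\Delta\subseteq\Gamma$ be finite. By \eqref{eq:norm}, the map
\[
x+c\mapsto\big(x,\langle\varphi_\gamma(x)+c(\gamma):\gamma\in\Delta\rangle\big)
\]
is an isometry of the subspace $X+c_{00}(\Delta)$ onto $X\oplus_\infty\ell_\infty(\Delta)$. These subspaces form a directed family with dense union, so Lemma~\ref{lem:predual}(1) applies.
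\end{proof}

\begin{definition}\label{def:tower}
A \emph{tower} over $X$ is a sequence of spaces
\[
X_0=X,\qquad X_{n+1}=X_n[\Phi_n]\quad(n<\omega),
\]
where $\Phi_n=\langle\varphi_\gamma:\gamma\in\Gamma_n\rangle$ is a family in $B_{X_n^*}$ and the sets $\Gamma_n$ are pairwise disjoint. Its \emph{limit} is the completion of $\bigcup_nX_n$. The tower is \emph{rich} if, for every $n$, every nonempty open subset of $B_{X_n^*}$ contains $\varphi_\gamma$ for infinitely many $\gamma\in\Gamma_n$.
\end{definition}

Let $G$ be the limit of a tower, and write $\Gamma=\bigcup_n\Gamma_n$ and $\Gamma_{<n}=\bigcup_{k<n}\Gamma_k$. The projections $X_{k+1}\to X_k$ combine into contractive projections $P_n\colon G\to X_n$, with $P_n(e_\gamma)=0$ for $\gamma\notin\Gamma_{<n}$. For $\gamma\in\Gamma_n$, we regard $\hat\varphi_\gamma$ as an element of $B_{G^*}$ by composing it with $P_{n+1}$.

\begin{lemma}\label{lem:dense}
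If $G$ is the limit of a tower over $X$, then there is an operator $X\oplus c_0(\Gamma)\to G$ with dense range.
\end{lemma}
\begin{proof}
Each $c_0(\Gamma_n)$ sits isometrically in $G$. Hence the formula
\[
(x,c)\mapsto x+\sum_{n<\omega}2^{-n}\,c|_{\Gamma_n}
\]
defines a bounded operator. Its range contains $X$ and every $c_0(\Gamma_n)$, and therefore every $X_n$.
\end{proof}

\begin{proposition}\label{prop:gurarii}
The limit of a rich tower over an $L_1$-predual is a \Gur{} space.
\end{proposition}
\begin{proof}
Let $G$ be the limit, let $E\subseteq F$ be finite-dimensional, and let $f\colon E\to G$ be an isometric embedding. Fix a projection $Q$ of $F$ onto $E$, and then a number $\delta\in(0,1)$.

Since $\bigcup_nX_n$ is dense in $G$, there are $n<\omega$ and an operator $f'\colon E\to X_n$ at distance less than $\delta/2$ from $(1-\delta/2)f$. Thus $\|f'\|<1$ and $\|f'-f\|<\delta$. By Lemma~\ref{lem:step}, $X_n$ is an $L_1$-predual, so Theorem~\ref{thm:lin} extends $f'$ to a contraction $h\colon F\to X_n$. We shall use the next round to bound this extension from below. Choose $\psi_1,\dots,\psi_k\in B_{F^*}$ such that
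\[
\max_{i\le k}|\psi_i(y)|\ge(1-\delta)\|y\|\qquad(y\in F).
\]

\begin{claim}\label{claim:choose}
There are distinct $\gamma_1,\dots,\gamma_k\in\Gamma_n$ with $\|\varphi_{\gamma_i}\circ f'-\psi_i|_E\|<\delta$ for every $i$.
\end{claim}
\begin{proof}
As $E$ is finite-dimensional, the set
\[
U_i\coloneqq\{\varphi\in B_{X_n^*}:\|\varphi\circ f'-\psi_i|_E\|<\delta\}
\]
is open in $B_{X_n^*}$. As $f$ is isometric, the Hahn--Banach theorem gives $\chi\in B_{G^*}$ with $\chi\circ f=\psi_i|_E$. Then $\chi|_{X_n}\in U_i$, so $U_i$ is nonempty. By richness there are infinitely many choices for each $\gamma_i$.
\end{proof}

Define $g\colon F\to X_{n+1}$ by
\[
g(y)\coloneqq h(y)+\sum_{i\le k}\big(\psi_i(y)-\varphi_{\gamma_i}(h(y))\big)\,e_{\gamma_i}.
\]
By \eqref{eq:norm}, $\|g(y)\|=\max\{\|h(y)\|,|\psi_1(y)|,\dots,|\psi_k(y)|\}$. Therefore
\[
(1-\delta)\|y\|\le\|g(y)\|\le\|y\|\qquad(y\in F).
\]
For $y\in E$, the vector $g(y)-f'(y)$ lies in $c_0(\Gamma_n)$, and by Claim~\ref{claim:choose} each of its coordinates has absolute value at most $\delta\|y\|$. It follows that $\|g|_E-f\|\le2\delta$.

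Lemma~\ref{lem:perturb} now gives an extension $g'\colon F\to G$ of $f$ with $\|g'-g\|\le2\delta\|Q\|$. Hence
\[
(1-\delta-2\delta\|Q\|)\|y\|\le\|g'(y)\|\le(1+2\delta\|Q\|)\|y\|\qquad(y\in F).
\]
Since $Q$ does not depend on $\delta$, both constants can be made as close to $1$ as we wish.
\end{proof}

Wojtaszczyk \cite{Woj72} proved that every separable $L_1$-predual is isometric to a $1$-complemented subspace of the separable \Gur{} space. Here is a nonseparable version in which $c_0(\kappa)$ generates everything that is added.

\begin{theorem}\label{thm:envelope}
Let $X$ be an $L_1$-predual and let $\kappa\ge\dens X$ be infinite. There is a \Gur{} space $G$ of density $\kappa$ such that:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $X$ is a $1$-complemented subspace of $G$;
\item some operator $X\oplus c_0(\kappa)\to G$ has dense range.
\end{enumerate}
\end{theorem}
\begin{proof}
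We build a tower over $X$ recursively. If $\dens X_n\le\kappa$, then $B_{X_n^*}$ has a dense subset of size at most $\kappa$. Let $\Phi_n$ list each element of this subset $\kappa$ times. Then $|\Gamma_n|=\kappa$ and $\dens X_{n+1}=\kappa$.

The resulting tower is rich, so its limit $G$ is a \Gur{} space by Proposition~\ref{prop:gurarii}. It has density $\kappa$. The projection $P_0$ gives (1), and Lemma~\ref{lem:dense} gives (2).
\end{proof}

\begin{theorem}[Theorem~\ref{thm:B}]
Let $X$ be Hilbert generated, WCG, weakly $\mathcal K$-analytic or WCD, and let $\kappa\ge\dens X$ be infinite. Then $X$ embeds isometrically into a \Gur{} space of density $\kappa$ which belongs to the same class.
\end{theorem}
\begin{proof}
The space $C(B_{X^*})$ is an $L_1$-predual of density at most $\kappa$ which contains $X$ isometrically. By Theorem~\ref{thm:classes}(2), it belongs to the given class. Apply Theorem~\ref{thm:envelope} to it. The \Gur{} space so obtained belongs to the same class by Theorem~\ref{thm:classes}(1).
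\end{proof}

\section{A Hilbert generated example with a monotone basis}\label{sec:basis}

Taking $X=\{0\}$ in Theorem~\ref{thm:envelope} already yields a Hilbert generated \Gur{} space of density $\kappa$. To obtain a basis of length $\kappa$ as well, we interleave the rounds along $\kappa$ and let each new coordinate depend on finitely many smaller ones.

\begin{theorem}[Theorem~\ref{thm:A}]\label{thm:basis}
For every infinite cardinal $\kappa$, there is a Hilbert generated \Gur{} space of density $\kappa$ with a monotone transfinite Schauder basis of length $\kappa$.
\end{theorem}
\begin{proof}
Partition $\kappa$ into sets $\Gamma_n$, $n<\omega$, each of cardinality $\kappa$. Let
\[
D_n\coloneqq\Big\{a\in c_{00}(\Gamma_{<n}):a\text{ has rational entries and }\sum_\beta|a(\beta)|\le1\Big\}.
\]
In particular, $D_0=\{0\}$.

\begin{claim}\label{claim:rows}
There is a family $\langle a_\gamma:\gamma<\kappa\rangle$ such that, for every $n$:
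\begin{enumerate}[label={\upshape(\alph*)}]
\item if $\gamma\in\Gamma_n$, then $a_\gamma\in D_n$ and $\supp a_\gamma\subseteq\gamma$;
\item every $a\in D_n$ equals $a_\gamma$ for infinitely many $\gamma\in\Gamma_n$.
\end{enumerate}
\end{claim}
\begin{proof}
Fix $n$ and enumerate $D_n\times\omega$ in order type at most $\kappa$. When a pair $(a,j)$ is reached, fewer than $\kappa$ elements of $\Gamma_n$ have been used, while $\kappa$ elements of $\Gamma_n$ lie above the finite set $\supp a$. Choose an unused one, $\gamma$, and put $a_\gamma=a$. At the end, put $a_\gamma=0$ for every $\gamma\in\Gamma_n$ which was never used.
\end{proof}

Define a tower over $\{0\}$ by recursion on $n$, letting
\[
\varphi_\gamma\coloneqq\sum_\beta a_\gamma(\beta)\,\hat\varphi_\beta|_{X_n}\qquad(\gamma\in\Gamma_n).
\]
This makes sense: the functionals $\hat\varphi_\beta|_{X_n}$ with $\beta\in\Gamma_{<n}$ are determined by the earlier rounds, and they lie in $B_{X_n^*}$. Let $G$ be the limit. Then $c_{00}(\kappa)$ is a dense subspace of $G$, and $\dens G=\kappa$. Composing the operator of Lemma~\ref{lem:dense} with the inclusion $\ell_2(\kappa)\to c_0(\kappa)$, we see that $G$ is Hilbert generated.

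\begin{claim}
$G$ is a \Gur{} space.
\end{claim}
\begin{proof}
By induction on $n$, Definition~\ref{def:step} gives
\begin{equation}\label{eq:sup}
\|x\|=\sup\{|\hat\varphi_\beta(x)|:\beta\in\Gamma_{<n}\}\qquad(x\in X_n),
\end{equation}
the empty supremum being $0$. By the bipolar theorem, the absolutely convex combinations of the functionals in \eqref{eq:sup} are dense in $B_{X_n^*}$. So are those with rational coefficients. By Claim~\ref{claim:rows}(b), the tower is rich, and Proposition~\ref{prop:gurarii} applies.
\end{proof}

It remains to show that $\langle e_\gamma:\gamma<\kappa\rangle$ is a monotone basis. For $x\in c_{00}(\kappa)$, the definitions and \eqref{eq:sup} give
\begin{equation}\label{eq:recursion}
\hat\varphi_\gamma(x)=x(\gamma)+\sum_{\beta<\gamma}a_\gamma(\beta)\,\hat\varphi_\beta(x)
\qquad\text{and}\qquad
\|x\|=\sup_{\gamma<\kappa}|\hat\varphi_\gamma(x)|.
\end{equation}
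Call a set $A\subseteq\kappa$ \emph{saturated} if $\supp a_\gamma\subseteq A$ for every $\gamma\in A$. Write $Q_Ax$ for the vector which agrees with $x$ on $A$ and vanishes elsewhere.

\begin{claim}\label{claim:proj}
If $A$ is saturated and $x\in c_{00}(\kappa)$, then $\|Q_Ax\|=\sup_{\gamma\in A}|\hat\varphi_\gamma(x)|$.
\end{claim}
\begin{proof}
Let $s$ be the supremum on the right. Since $A$ is saturated, \eqref{eq:recursion} and induction on $\gamma\in A$ show that $\hat\varphi_\gamma(Q_Ax)=\hat\varphi_\gamma(x)$ for all $\gamma\in A$. Hence $\|Q_Ax\|\ge s$.

For the other inequality, we show by induction that $|\hat\varphi_\gamma(Q_Ax)|\le s$ for all $\gamma<\kappa$. We have just seen this for $\gamma\in A$. If $\gamma\notin A$, then $(Q_Ax)(\gamma)=0$, and so
\[
|\hat\varphi_\gamma(Q_Ax)|\le\sum_{\beta<\gamma}|a_\gamma(\beta)|\,|\hat\varphi_\beta(Q_Ax)|\le s.\qedhere
\]
\end{proof}

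Thus $Q_A$ extends to a contractive projection on $G$ for every saturated $A$. By Claim~\ref{claim:rows}(a), every ordinal $\alpha\le\kappa$ is saturated. The map $\alpha\mapsto Q_\alpha x$ is norm continuous on $[0,\kappa]$ when $x\in c_{00}(\kappa)$, and hence, by uniform approximation, for every $x\in G$.

Now $Q_0=0$, $Q_\kappa$ is the identity, and $Q_{\gamma+1}-Q_\gamma$ has range $\R e_\gamma$. Defining $t_\gamma$ by $t_\gamma e_\gamma=(Q_{\gamma+1}-Q_\gamma)x$, we therefore get $x=\sum_{\gamma<\kappa}t_\gamma e_\gamma$, with partial sums $Q_\alpha x$. Applying $Q_{\gamma+1}-Q_\gamma$ to any expansion of $x$ shows that the coefficients are unique. So $\langle e_\gamma:\gamma<\kappa\rangle$ is a monotone transfinite Schauder basis.
\end{proof}

\begin{remark}
The proof gives more structure than the statement records. The finite saturated sets form a lattice under union and intersection. By induction on the largest element, every finite subset of $\kappa$ is contained in one of them. For such a set $A$, Claim~\ref{claim:proj} shows that $Q_AG$ is isometric to $\ell_\infty(A)$. Thus $G$ is the closure of a directed union of spaces $\ell_\infty^k$, indexed by a lattice with finite principal ideals, and the corresponding contractive projections satisfy $Q_AQ_B=Q_{A\cap B}$.
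\end{remark}

\section{Weakly Lindel\"of determined spaces and measures}\label{sec:wld}

We turn to Theorem~\ref{thm:C}. The proof of Theorem~\ref{thm:B} passes through $C(B_{X^*})$, which need not be WLD when $X$ is. We show that, for spaces of the form $\R\oplus_1X\oplus_1X$, no other $L_1$-predual can do better.

For a compact space $K$ and $\mu\in P(K)$, let $J(\mu)$ be the set of all $\nu\in P(K\times K)$ whose two marginals are equal to $\mu$. It is a closed subset of $P(K\times K)$.

\begin{proposition}\label{prop:image}
Let $K$ be a compact convex set, let $\mu\in P(K)$ be maximal, and let $\pi\colon S\to K\times K$ be a continuous affine surjection from a simplex $S$. Then $J(\mu)$ is a continuous image of a closed subset of $S$.
\end{proposition}
\begin{proof}
We begin with a property of $J(\mu)$ which does not involve $S$.

\begin{claim}\label{claim:maximal}
Every $\nu\in J(\mu)$ is a maximal measure on $K\times K$.
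\end{claim}
\begin{proof}
Suppose $\nu\prec\nu'$. Both marginals of $\nu'$ lie above $\mu$, so they are equal to $\mu$.

Let $\ell_1,\dots,\ell_k$ be continuous affine functions on $K\times K$, each depending on only one of the two coordinates. Let $p=R(\ell_1,\dots,\ell_k)$, where $R$ is a polynomial, and let $q=\ell_1^2+\dots+\ell_k^2$. The Hessian of $R$ is bounded on bounded subsets of $\R^k$. So, for a large enough constant $C$, both $Cq+p$ and $Cq-p$ are convex on $K\times K$, and
\[
\int(Cq\pm p)\,d\nu\le\int(Cq\pm p)\,d\nu'.
\]
Since $\nu$ and $\nu'$ have the same marginals, $\int q\,d\nu=\int q\,d\nu'$. It follows that $\int p\,d\nu=\int p\,d\nu'$. The functions $p$ are dense in $C(K\times K)$ by the Stone--Weierstrass theorem, so $\nu=\nu'$.
\end{proof}

Consider the compact set
\[
M\coloneqq\{m\in P(S):\pi_*m\in J(\mu)\}.
\]
Since $\pi$ is onto, so is $\pi_*\colon P(S)\to P(K\times K)$. Hence $\pi_*$ maps $M$ onto $J(\mu)$. Let $b\colon M\to S$ be the barycenter map, which is continuous.

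\begin{claim}\label{claim:factor}
If $m,m'\in M$ and $b(m)=b(m')$, then $\pi_*m=\pi_*m'$.
\end{claim}
\begin{proof}
Each of $m$ and $m'$ lies below a maximal measure with the same barycenter. As $S$ is a simplex, these two maximal measures are the same measure $\bar m$. Then $\pi_*m\prec\pi_*\bar m$ and $\pi_*m'\prec\pi_*\bar m$. By Claim~\ref{claim:maximal}, both relations are equalities.
\end{proof}

By Claim~\ref{claim:factor}, there is a surjection $\theta\colon b(M)\to J(\mu)$ with $\theta\circ b=\pi_*$ on $M$. The set $b(M)$ is closed in $S$, and $b\colon M\to b(M)$ is a quotient map by compactness. Therefore $\theta$ is continuous.
\end{proof}

Plebanek and Sobota \cite{PS15} proved that $P(K\times K)$ is not countably tight when $K$ carries a measure of uncountable Maharam type. We need a variant of their result in which the marginals are fixed and maximal. In our setting it has a short proof.

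\begin{lemma}\label{lem:tight}
Let $X$ be WLD and suppose that $K=B_{X^*}$ does not have property {\upshape(M)}. Then there is a maximal $\mu\in P(K)$ such that $J(\mu)$ is not countably tight.
\end{lemma}
\begin{proof}
Regard the elements of $X$ as continuous affine functions on $K$. Let $D\subseteq X$ witness that $X$ is WLD, and let $\mu_0\in P(K)$ have nonseparable support. The set $D$ separates the points of $K$. If all but countably many elements of $D$ vanished on the support of $\mu_0$, this support would be metrizable. Hence $\int x^2\,d\mu_0>0$ for uncountably many $x\in D$.

Choose a maximal $\mu$ with $\mu_0\prec\mu$. Since $x^2$ is convex, there are $\delta>0$ and an uncountable $D_0\subseteq D$ such that $\int x^2\,d\mu\ge\delta$ for all $x\in D_0$.

We choose $x_\alpha\in D_0$ recursively for $\alpha<\omega_1$. Let $\mathcal A_\alpha$ be the $\sigma$-algebra on $K$ generated by $\{x_\beta:\beta<\alpha\}$. It is countably generated, so $L_2(\mathcal A_\alpha,\mu)$ has a countable dense subset $H$. For each $h\in H$, the functional $x\mapsto\int xh\,d\mu$ belongs to $X^*$, and hence vanishes at all but countably many elements of $D_0$. So we can pick $x_\alpha\in D_0$ orthogonal to $L_2(\mathcal A_\alpha,\mu)$.

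Let $\mathbb E_\alpha$ be the conditional expectation with respect to $\mathcal A_\alpha$. The $\sigma$-algebras increase, so
\begin{equation}\label{eq:martingale}
\mathbb E_\alpha x_\beta=x_\beta\ \text{ if }\beta<\alpha,\qquad\mathbb E_\alpha x_\beta=0\ \text{ if }\beta\ge\alpha.
\end{equation}

\begin{claim}
For every $\alpha<\omega_1$ there is $\nu_\alpha\in J(\mu)$ such that
\[
\int f\otimes g\,d\nu_\alpha=\int(\mathbb E_\alpha f)(\mathbb E_\alpha g)\,d\mu\qquad(f,g\in C(K)).
\]
\end{claim}
\begin{proof}
The right-hand side defines a linear functional $\Lambda$ on the algebraic tensor product $C(K)\otimes C(K)$, with $\Lambda(1)=1$. We check that $\Lambda$ is positive. If $\chi$ is a character of $L_\infty(\mu)$, then $f\mapsto\chi(\mathbb E_\alpha f)$ is a probability measure $m_\chi$ on $K$. For a nonnegative function $w=\sum_if_i\otimes g_i$ we have
\[
\chi\Big(\sum_i(\mathbb E_\alpha f_i)(\mathbb E_\alpha g_i)\Big)=\iint w\,dm_\chi\,dm_\chi\ge0.
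\]
As $\chi$ is arbitrary, $\sum_i(\mathbb E_\alpha f_i)(\mathbb E_\alpha g_i)\ge0$ almost everywhere, and so $\Lambda(w)\ge0$.

Thus $\Lambda$ has norm one and extends by density to a measure $\nu_\alpha\in P(K\times K)$. Taking $f=1$ or $g=1$ shows that both marginals are $\mu$.
\end{proof}

By \eqref{eq:martingale}, the integral $\int x_\beta\otimes x_\beta\,d\nu_\alpha$ is at least $\delta$ when $\beta<\alpha$, and is $0$ when $\beta\ge\alpha$. By compactness, there is $\nu\in J(\mu)$ which belongs to the closure of $\{\nu_\alpha:\beta<\alpha<\omega_1\}$ for every $\beta<\omega_1$. Then $\int x_\beta\otimes x_\beta\,d\nu\ge\delta$ for every $\beta$, so $\nu$ is not in the closure of $\{\nu_\alpha:\alpha\le\beta\}$. Hence $\nu$ is in the closure of $\{\nu_\alpha:\alpha<\omega_1\}$, but of no countable subset of it.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:C}]\label{thm:wld}
For a WLD space $X$, the following are equivalent:
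\begin{enumerate}[label={\upshape(\arabic*)}]
\item $B_{X^*}$ has property {\upshape(M)};
\item $\R\oplus_1X\oplus_1X$ embeds isometrically into a WLD \Gur{} space;
\item $\R\oplus_1X\oplus_1X$ embeds isometrically into an $L_1$-predual whose dual ball is countably tight.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $K=B_{X^*}$ and $Y=\R\oplus_1X\oplus_1X$. Then $B_{Y^*}=[-1,1]\times K\times K$, which is a Corson compact.

(1)$\Rightarrow$(2). The support of a measure on $B_{Y^*}$ is contained in the product of the supports of its three marginals. These are separable Corson compacta, hence metrizable. So $B_{Y^*}$ has property (M), and $C(B_{Y^*})$ is WLD by Theorem~\ref{thm:amn}. By Theorems~\ref{thm:envelope} and \ref{thm:classes}(1), the space $C(B_{Y^*})$ embeds isometrically into a WLD \Gur{} space. So does its subspace $Y$.

(2)$\Rightarrow$(3). A \Gur{} space is an $L_1$-predual by Lemma~\ref{lem:predual}(2). The dual ball of a WLD space is Corson, hence countably tight.

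(3)$\Rightarrow$(1). Let $Z\supseteq Y$ be an $L_1$-predual with $B_{Z^*}$ countably tight, and let $u=(1,0,0)\in Y$. By Lemma~\ref{lem:face}, $S=S(Z,u)$ is a simplex. Restriction to the two copies of $X$ defines a continuous affine map $\pi\colon S\to K\times K$. This map is onto: for $s,t\in K$, the functional $(1,s,t)\in Y^*$ has norm one, and any norm-preserving extension of it to $Z$ belongs to $S$.

By Proposition~\ref{prop:image}, for every maximal $\mu\in P(K)$ the space $J(\mu)$ is a continuous image of a closed subset of $B_{Z^*}$. So $J(\mu)$ is countably tight. By Lemma~\ref{lem:tight}, $K$ has property (M).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Under $\mathsf{MA}_{\omega_1}$, every WLD space $X$ satisfies condition (1) of Theorem~\ref{thm:wld}, by Theorem~\ref{thm:amn}. Condition (2) then provides the required embedding of $X$.

Assume $\mathsf{CH}$, and let $L\subseteq\Sigma(\omega_1)$ be the convex set given by Theorem~\ref{thm:plebanek}. Let $X$ be the closed linear span of the coordinate functions in $C(L)$. Every $\varphi\in X^*$ is given by a signed measure on $L$. Since the elements of $X$ are affine, we may pass to the barycenters of its normalized positive and negative parts. So $\varphi$ is a linear combination of evaluations at two points of $L$, and it vanishes at all but countably many coordinate functions. Thus $X$ is WLD.

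Evaluation embeds $L$ homeomorphically into $B_{X^*}$, so $B_{X^*}$ does not have property (M). By Theorem~\ref{thm:wld}, the WLD space $\R\oplus_1X\oplus_1X$ embeds isometrically into no WLD \Gur{} space.
\end{proof}

\section{Weakly compact simplices with dense extreme points}\label{sec:poulsen}

For Theorem~\ref{thm:E} we use a tower whose functionals are dense in a face of the dual ball, rather than in the whole ball.

\begin{theorem}[Theorem~\ref{thm:E}]
For every infinite cardinal $\kappa$, the space $\ell_2(\kappa)$ contains a weakly compact simplex which, in the weak topology, has weight $\kappa$ and a dense set of extreme points.
\end{theorem}
\begin{proof}
Let $X_0=\R$ and $u=1\in X_0$. Build a tower over $X_0$ such that, for every $n$, we have $|\Gamma_n|=\kappa$ and $\{\varphi_\gamma:\gamma\in\Gamma_n\}$ is a dense subset of $S(X_n,u)$. Its limit $G$ is an $L_1$-predual of density $\kappa$, by Lemmas~\ref{lem:step} and \ref{lem:predual}(1). So $S=S(G,u)$ is a simplex of weight at most $\kappa$, by Lemma~\ref{lem:face}. Note that $\hat\varphi_\gamma\in S$ for every $\gamma\in\Gamma$.

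\begin{claim}
Every $\hat\varphi_\gamma$ is an extreme point of $S$.
\end{claim}
\begin{proof}
By \eqref{eq:norm}, $\|u-e_\beta\|=1=\|e_\beta\|$ for every $\beta\in\Gamma$. Hence $0\le\varphi(e_\beta)\le1$ for all $\varphi\in S$. Consequently, if $\gamma\in\Gamma_n$, the set
\[
T\coloneqq\{\varphi\in S:\varphi(e_\gamma)=1\text{ and }\varphi(e_\beta)=0\text{ for all }\beta\in\Gamma\setminus\Gamma_{<n+1}\}
\]
is a face of $S$. It contains $\hat\varphi_\gamma$, and it suffices to show that it contains nothing else.

Let $\varphi\in T$. If $z\in X_{n+1}$ satisfies $\|z\|\le1$ and $\hat\varphi_\gamma(z)=0$, then $\|e_\gamma\pm z\|=1$ by Definition~\ref{def:step}. Thus $|1\pm\varphi(z)|\le1$, and $\varphi(z)=0$. So $\varphi$ and $\hat\varphi_\gamma$ agree on $X_{n+1}$. Both vanish at every $e_\beta$ with $\beta\notin\Gamma_{<n+1}$, so they are equal.
\end{proof}

\begin{claim}
The set $\{\hat\varphi_\gamma:\gamma\in\Gamma\}$ is dense in $S$.
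\end{claim}
\begin{proof}
Since $S$ is bounded and $\bigcup_nX_n$ is dense in $G$, it is enough to approximate a given $\varphi\in S$ on finitely many vectors of some $X_n$. The restriction $\varphi|_{X_n}$ belongs to $S(X_n,u)$, and the restrictions $\hat\varphi_\gamma|_{X_n}=\varphi_\gamma$, for $\gamma\in\Gamma_n$, are dense in that set.
\end{proof}

For $\beta,\gamma\in\Gamma_0$, the value $\hat\varphi_\gamma(e_\beta)$ is $1$ if $\beta=\gamma$ and $0$ otherwise. So $S$ has a discrete subspace of size $\kappa$, and its weight is exactly $\kappa$.

Finally, define $\iota\colon S\to\ell_2(\Gamma)$ by $\iota(\varphi)(\gamma)=2^{-n}\varphi(e_\gamma)$ for $\gamma\in\Gamma_n$. As $c_0(\Gamma_n)$ sits isometrically in $G$, we have $\sum_{\gamma\in\Gamma_n}|\varphi(e_\gamma)|\le1$ for every $n$. Hence $\iota$ is a bounded affine map. Its coordinates are continuous, so it is continuous into the weak topology. It is injective because $u$ and the vectors $e_\gamma$ span a dense subspace of $G$. Since $|\Gamma|=\kappa$, the set $\iota(S)$ is as required.
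\end{proof}

\section{Open questions}\label{sec:questions}

\subsection{Embeddings of WLD spaces}
The argument of Section~\ref{sec:wld} depends on the uniqueness of maximal measures on a simplex, and so it applies only to isometric embeddings.

\begin{question}\label{q:iso}
Does $\mathsf{ZFC}$ prove that every WLD space embeds isomorphically into a WLD \Gur{} space?
\end{question}

Property (M) passes to continuous images and to closed subsets. So, by Theorem~\ref{thm:plebanek}, a positive answer to Question~\ref{q:iso} would also answer the next question positively.

\begin{question}
Is it consistent that the dual ball of some WLD \Gur{} space fails to have property (M)?
\end{question}

\subsection{Homogeneity}
In the separable \Gur{} space, every isometry between finite-dimensional subspaces is a norm limit of restrictions of surjective isometries of the whole space (see \cite[Section~2]{GK11}). The proof is a back-and-forth argument which relies on separability.

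\begin{question}
Is there a nonseparable WCG \Gur{} space with this homogeneity property?
\end{question}

\end{document}
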